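# Minimax Optimal Global Tests of Mediation and the Cost of Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pathway transmits an effect only if all of its coefficients are nonzero, so the hypothesis that it is inactive is composite. Similar tests of this hypothesis are uniformly more powerful than the joint significance test. They are controversial because their gain is small and because they are incoherent: larger test statistics can turn a rejection into an acceptance. We show that incoherence is necessary for optimal testing of whether any of $J$ pathways is active. For this problem we determine (i) the minimax separation rate at every sparsity level, (ii) the exact asymptotic minimax power when all effects are weak, and (iii) the sharp detection boundary when effects are sparse. One test, which counts the rejections of similar tests, attains both the rate and the boundary. We also determine the rate and boundary for the class of all coherent tests, which includes the likelihood ratio test. Such tests can need polynomially more subjects, and can have no power at all where the counting test has power tending to one. We extend the results to arbitrary acyclic networks of mediators and to sums of products of coefficients.

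## 1. INTRODUCTION

Studies of mediation now routinely measure thousands of candidate mediators of the effect of an exposure $A$ on an outcome $Y$. The first question in such a study, whether of a gene set or of an entire methylome, is whether any candidate transmits an effect. Under linear models and the usual identification assumptions, the effect along a pathway is a product of regression coefficients. The global null hypothesis says that each of $J$ products is zero. It leaves open which factor vanishes in each product and how large the other factors are. In this article, we solve the minimax testing problem for this hypothesis, and use the solution to measure the cost of a widely advocated restriction on tests.

For a single pathway, the joint significance test rejects when every coefficient is significant. It is the likelihood ratio test, and it is very conservative when all coefficients are small. Miles and Chambaz (2021) and Hillier et al. (2024) enlarged its rejection region to obtain a *similar* test, one whose type 1 error is the same throughout the null hypothesis. Related constructions appear in Lehmann (1952), Nomakuchi and Sakata (1987), Berger (1989), and Iwasa (1991). Perlman and Wu (1999) argued that improvements of this kind are scientifically unwarranted. Van Garderen and van Giersbergen (2022) showed that the joint significance test is most powerful among *information coherent* tests, which continue to reject when the statistics grow in magnitude.

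Miles and Chambaz describe the resulting choice as a trade-off between power and interpretability, and suggest that similar tests are best suited to large-scale problems. Two questions remain. The first is whether these tests are optimal in a demanding sense, since their minimax criterion is also met by rejecting at random with probability $\alpha$. The second is how much power coherence really costs.

We answer both questions for the global null hypothesis. Suppose that pathways have two coefficients, and that at least $s$ pathways have both standardized coefficients of magnitude at least $\mu$. Table 1 gives the smallest $\mu^2$ at which this can be detected. Since $\mu^2$ is proportional to the number of subjects, the ratio of the last two columns is a ratio of required sample sizes.

**Table 1.** Critical value of $\mu^2$ for two coefficients. Entries marked $\asymp$ are exact up to constants. The others are exact up to a factor $1+o(1)$.

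| Active pathways | All tests | Coherent tests |
|---|---|---|
| $s=J$ | $\asymp J^{-1/4}$ | $\asymp 1$ |
| $s=J^{1-\beta}$, $0<\beta<1/2$ | $\asymp J^{-(1-2\beta)/4}$ | $\beta\log J$ |
| $s=J^{1-\beta}$, $1/2<\beta<7/8$ | $3(\beta-1/2)\log J$ | $2\{1-\sqrt{(1-\beta)/2}\}^2\log J$ |
| $s=J^{1-\beta}$, $7/8\le\beta<1$ | $2\{1-\sqrt{(1-\beta)/2}\}^2\log J$ | the same |

Every entry in the middle column is attained by counting rejections of the test of Miles and Chambaz.

Previously, Huang (2019) and Djordjilović et al. (2019) proposed global tests of mediation. Zhao et al. (2017) studied the detection of simultaneous signals in two sequences, and established optimality of a max–min statistic under sparsity conditions. A statistic of that kind suffices in the last row of Table 1, but not in the others. Recently, Liu and Lin (2026) introduced an unbiased estimator of the null rejection rate of the joint significance test and used it for asymptotic false discovery rate control. Our building block for more than two coefficients is based on the same product statistic.

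For a simple null hypothesis, the corresponding theory is classical. The rates are due to Baraud (2002) and Collier et al. (2017), sharp dense asymptotics are treated by Ingster and Suslina (2003), and the sparse boundary is due to Ingster (1997) and Donoho and Jin (2004). Our counting test follows the higher criticism idea of the last article. Wei et al. (2019) exhibited convex cones for which likelihood ratio tests are suboptimal, and Blanchard et al. (2018) studied rates for convex null hypotheses. Our null hypothesis is a union of exponentially many subspaces. To our knowledge, neither its minimax theory nor the limits of coherent tests have been obtained before.

Section 2 states the problem. Section 3 presents the optimal test, and Section 4 treats coherent tests. Section 5 covers networks and sums of products. Section 6 addresses interpretation and dependence, and Section 7 closes with a discussion. All proofs are in the Supplemental Materials.

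## 2. PRELIMINARIES

There are $J$ pathways, each with $\ell\ge2$ coefficients. A single mediator corresponds to $\ell=2$. We work with the normal limit of the standardized estimates, and observe independent variables
$$Z_{ji}\sim\mathcal N(\delta_{ji},1),\qquad j=1,\dots,J,\quad i=1,\dots,\ell.$$
Pathway $j$ is *active* if $\prod_i\delta_{ji}\ne0$. We test
$$H_0:\ \text{“}\textstyle\prod_{i}\delta_{ji}=0\text{ for every }j\text{”}.$$
A possibly randomized test has level $\alpha$ if its rejection probability is at most $\alpha$ at every point of $H_0$.

For $1\le s\le J$ and $\mu>0$, define the alternative
$$\mathcal A(s,\mu)=\Big\{\delta:\ \min_i|\delta_{ji}|\ge\mu\text{ for at least }s\text{ indices }j\Big\}.$$
The remaining pathways are unrestricted. For any set $\mathcal A$, let $\mathrm{Pow}(\mathcal A)=\sup_\psi\inf_{\delta\in\mathcal A}E_\delta\psi$, the supremum being over level $\alpha$ tests. Fix a type 2 error $\gamma>0$ with $\alpha+\gamma<1$, and set
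$$\mu_*(s,J)=\inf\big[\mu:\ \mathrm{Pow}\{\mathcal A(s,\mu)\}\ge1-\gamma\big].$$

A test is *coherent* if $\psi(z')\ge\psi(z)$ whenever $|z'_{ji}|\ge|z_{ji}|$ for all $j$ and $i$. Restricting the supremum to coherent tests defines $\mathrm{Pow}_{\rm coh}$ and $\mu_{\rm coh}$.

Write $\bar\Phi=1-\Phi$ and $z_\alpha=\bar\Phi^{-1}(\alpha)$. Let $p_{ji}=2\bar\Phi(|Z_{ji}|)$, and let $M_j=\max_ip_{ji}$ be the joint significance $p$-value. With $t_u=z_{u/2}$, the $p$-value of a statistic with mean $\mu$ has distribution function
$$G_\mu(u)=\bar\Phi(t_u-\mu)+\bar\Phi(t_u+\mu).$$
This increases with $|\mu|$, and $G_0(u)=u$.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(\alpha,\gamma,\ell)$ and may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$.

## 3. MINIMAX OPTIMAL GLOBAL TEST

### 3.1. Counting the Rejections of Similar Tests

For $0<u\le1/2$, we use a test $T_u$ of a single pathway, chosen in either of two ways.

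- If $\ell=2$ and $1/u$ is an integer, divide $(0,1)$ into intervals of length $u$ and reject when the two $p$-values fall in the same interval. This is the test of Miles and Chambaz.
- For any $\ell$, let $m$ be the number of the pathway's $p$-values that exceed $u$, and reject with probability $u+(1-u)\{-u/(1-u)\}^m$. At $u=1/2$, this rejects exactly when $m$ is even.

**Lemma 1.** *Either test rejects almost surely when all the $p$-values are at most $u$. Its rejection probability at $(\delta_1,\dots,\delta_\ell)$ equals $u$ if the pathway is inactive, and is always at least*
$$u+(1-u)^{1-\ell}\prod_{i=1}^\ell\{G_{\delta_i}(u)-u\}.$$

Let $u_k=2^{-k}$ and $\alpha_k=\alpha/\{k(k+1)\}$, and let $K$ be the least $k\ge1$ with $Ju_k\le\alpha_k$. Let $S_k$ be the number of pathways rejected by $T_{u_k}$, with any randomization carried out independently. Let $c_k$ be the least integer with $\Pr\{\mathrm{Bin}(J,u_k)>c_k\}\le\alpha_k$. The *counting test* rejects $H_0$ if
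$$S_k>c_k\quad\text{for some }k\le K.$$

At every point of $H_0$, $S_k$ is exactly $\mathrm{Bin}(J,u_k)$. The counting test therefore has level $\alpha$ for every $J$. This uses only that the $p$-values are independent and are uniform when their coefficients vanish. The test takes $O(J\log J)$ operations, and it is nonrandomized when $\ell=2$ and the first version of $T_u$ is used.

### 3.2. The Minimax Rate

**Theorem 1.** *For all $1\le s\le J$,*
$$\mu_*^2(s,J)\asymp\log\Big\{1+\big(J/s^2\big)^{1/(2\ell)}\Big\}.$$
*The counting test attains the upper bound simultaneously for all $s$.*

Setting $\ell=1$ in the formula gives the classical rate for a simple null hypothesis. The exponent $1/(2\ell)$ arises because a mixture of inactive pathways can reproduce every moment of degree less than $2\ell$ of a mixture containing active ones. The first moment it cannot reproduce is the mean of the squared indirect effect $\prod_i\delta_i^2$. Lemma 1 shows that $T_u$ responds at exactly this order.

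### 3.3. Sharp Asymptotics

When all coefficients are small under the alternative, the minimax power has an exact limit. It is determined by the sum of the squared indirect effects. The null hypothesis remains unrestricted.

**Theorem 2.** *Let $b>0$, and let $\kappa_J\to0$ with $\kappa_J^{2\ell}\sqrt J\to\infty$. Define*
$$\mathcal B_J=\Big\{\delta:\ \sum_j\prod_i\delta_{ji}^2\ge b\sqrt J,\ \ \max_{j,i}|\delta_{ji}|\le\kappa_J\Big\}.$$
*Then $\mathrm{Pow}(\mathcal B_J)\to\Phi(2^{-\ell/2}b-z_\alpha)$ as $J\to\infty$.*

The limit is approached by self-normalized sums of truncated versions of $\prod_i(Z_{ji}^2-1)$.

For sparse alternatives, define
$$\rho(\beta)=\begin{cases}(2-1/\ell)(\beta-1/2),&1/2<\beta\le1-1/(4\ell),\\[2pt]\{1-\sqrt{(1-\beta)/\ell}\}^2,&1-1/(4\ell)\le\beta<1.\end{cases}$$

**Theorem 3.** *Let $s=\lceil J^{1-\beta}\rceil$ and $\mu=\sqrt{2r\log J}$, with $1/2<\beta<1$ and $r>0$ fixed. If $r<\rho(\beta)$, then $\mathrm{Pow}\{\mathcal A(s,\mu)\}\to\alpha$. If $r>\rho(\beta)$, then the power of the counting test tends to one uniformly over $\mathcal A(s,\mu)$.*

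At $\ell=1$, the formula reduces to the Ingster–Donoho–Jin boundary.

## 4. THE COST OF COHERENCE

The likelihood ratio statistic for $H_0$ is $\sum_j\min_iZ_{ji}^2$, so the likelihood ratio test is coherent. So is every monotone combination of joint significance or Sobel $p$-values, including the Bonferroni, Simes, Fisher, and higher criticism combinations. Define
$$\rho_{\rm coh}(\beta)=\begin{cases}(1-1/\ell)\beta,&0<\beta\le1-1/\ell,\\[2pt]\{1-\sqrt{(1-\beta)/\ell}\}^2,&1-1/\ell\le\beta<1.\end{cases}$$

**Theorem 4.**

*(a) Let each pathway independently have mean $(\mu,\dots,\mu)$ with probability $\varepsilon\in(0,1]$, and mean zero otherwise. If*
$$\mu^2\le\log(1+1/\varepsilon),$$
*then, for every $J$, every coherent level $\alpha$ test rejects with probability at most $\alpha$.*

*(b) For all $1\le s\le J$, $\mu^2_{\rm coh}(s,J)\asymp\log(1+J/s)$.*

*(c) Let $s=\lceil J^{1-\beta}\rceil$ and $\mu=\sqrt{2r\log J}$, with $0<\beta<1$ and $r>0$ fixed. Then $\mathrm{Pow}_{\rm coh}\{\mathcal A(s,\mu)\}$ tends to $\alpha$ if $r<\rho_{\rm coh}(\beta)$, and to one if $r>\rho_{\rm coh}(\beta)$.*

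*The test of Simes (1986) applied to $M_1,\dots,M_J$ attains the rate in (b) and the boundary in (c).*

The idea of the proof is as follows. A coherent test can only become more likely to reject if all but the weakest statistic in each pathway are made infinite. The resulting data look like a null configuration with one zero coefficient per pathway. The test must therefore treat the $M_j$ as though they were uniform. When most coefficients are near zero, the $M_j$ are much larger than uniform, and this conservativeness conceals the active pathways.

Taking $\varepsilon=1$ in (a), suppose that every pathway is active, with all means equal to $\sqrt{\log2}\approx0.83$. No coherent test has power above $\alpha$, however large $J$ is. By Theorem 1, the counting test detects means as small as $CJ^{-1/(4\ell)}$. In the sparse case, $\rho_{\rm coh}(\beta)>\rho(\beta)$ whenever $1/2<\beta<1-1/(4\ell)$.

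## 5. NETWORKS AND SUMS OF PRODUCTS

### 5.1. Arbitrary Networks

When mediators affect one another, pathways share coefficients. Consider a directed acyclic graph with $N$ edges, in which every path from $A$ to $Y$ has at most $\ell$ edges. We observe independent $Z_e\sim\mathcal N(\delta_e,1)$, one for each edge. The null hypothesis is that every path from $A$ to $Y$ contains an edge with $\delta_e=0$. We measure departure from it by
$$W(\delta)=\min_{\mathcal C}\sum_{e\in\mathcal C}\min(\delta_e^2,1),$$
where $\mathcal C$ ranges over the edge sets that meet every such path.

The test reduces the network to disjoint pathways by random routing.

1. At each vertex $v\ne A,Y$, let $D_v$ be the larger of its in-degree and out-degree. Pad both edge lists to length $D_v$ with dummy edges.
2. Match the two lists uniformly at random, independently across vertices.
3. Follow the matchings from each edge leaving $A$, and retain the $n$ routes that reach $Y$.
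4. Apply the parity test $T_{1/2}$ to each retained route. Reject if the number of rejections exceeds the $1-\alpha$ quantile of $\mathrm{Bin}(n,1/2)$.

**Theorem 5.** *For every such graph, this test has level $\alpha$, and its power is at least $1-\gamma$ whenever*
$$W(\delta)\ge CN^{1-1/(2\ell)}.$$
*The constant does not depend on the graph. For the graph consisting of $N/\ell$ disjoint paths of length $\ell$, the rate cannot be improved, and there is an alternative with $W(\delta)=(N/\ell)\log2$ against which no coherent level $\alpha$ test has power above $\alpha$.*

### 5.2. Sums of Products and General Cones

Indirect effects often take the form of sums of products, with correlated estimates. Let $Z_j\sim\mathcal N(\delta_j,\Sigma)$ be independent vectors in $\mathbb R^d$, with $\Sigma$ known and positive definite. Let $\Theta_0\ne\mathbb R^d$ be a nonempty closed cone, and test whether $\delta_j\in\Theta_0$ for all $j$. Put
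$$W(\delta)=\sum_j\min\{\mathrm{dist}^2(\delta_j,\Theta_0),1\}.$$
Let $W_*(J)$ be the infimum of those $w$ for which some level $\alpha$ test has power at least $1-\gamma$ whenever $W(\delta)\ge w$. Trivially, $W_*(J)\le J$. Constants may now also depend on $\Theta_0$ and $\Sigma$.

**Theorem 6.**

*(a) Let $\Theta_0=\{P=0\}$, where $P$ is a nonzero linear combination of products of $\ell$ distinct coordinates. Then $W_*(J)\asymp J^{1-1/(2\ell)}$.*

*(b) Let $\Theta_0$ be arbitrary, and restrict all means to the unit ball. Then $W_*(J)=O(J^{1-\kappa})$ for some $\kappa>0$ if and only if $\Theta_0$ is the zero set of a polynomial.*

Part (b) shows, for example, that no polynomial improvement on the trivial rate is possible for the directional hypothesis $\delta_{j1}\delta_{j2}\le0$. Blanchard et al. (2018) found this behavior for the orthant. McCormack (2025) relates polynomial descriptions of a null hypothesis to the existence of unbiased tests in multinomial models.

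## 6. INTERPRETATION AND MODIFICATIONS

The gap between Theorems 1 and 4 appears at realistic sizes. Take $\ell=2$ and $J=484{,}613$, the number of sites in the methylation analysis of Miles and Chambaz. Suppose that each pathway is active with probability $0.01$, with both means equal to $2.14$, and that all other means are zero. Since $2.14^2<\log101$, every coherent test has power at most $\alpha$. By Lemma 1, the mean of $S_5$ exceeds its null value by more than $1{,}000$, while its null standard deviation is about $121$.

Perlman and Wu ask that a rejection reflect real support for the alternative over the null. Rejections by a powerful level $\alpha$ test do so in the following sense. Suppose its power at $\delta$ is at least $1-\gamma$, and place any prior on $H_0$. Under $\delta$, the Bayes factor of $\delta$ against that prior is at most $L$ with probability at most $L\alpha+\gamma$. The failure of the likelihood ratio test comes from maximizing over the choice of a zero coefficient in each of $J$ pathways, which overfits the null.

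The counting test also gives a quantitative conclusion. If exactly $s$ pathways are active, then $S_k$ is stochastically at most $s+\mathrm{Bin}(J,u_k)$. Hence $\max_k(S_k-c_k)_+$ is a $1-\alpha$ lower confidence bound for $s$.

Finally, independence between pathways can be relaxed.

**Proposition 1.** *Suppose that the vectors $Z_j=(Z_{j1},\dots,Z_{j\ell})$ are jointly normal, that each has identity covariance, and that the largest eigenvalue of their joint covariance is at most $\lambda$. Replace $c_k$ by $Ju_k+(\lambda Ju_k/\alpha_k)^{1/2}$. The resulting test has level $\alpha$. If $s\ge C\sqrt{\lambda J}$, its power is at least $1-\gamma$ on $\mathcal A(s,\mu)$ for $\mu^2\ge C(\lambda J/s^2)^{1/(2\ell)}$. If $\lambda=J^{o(1)}$, it attains the boundary of Theorem 3.*

## 7. DISCUSSION

For one pathway, coherence costs little, and one may reasonably prefer the joint significance test. For many pathways, its conservativeness accumulates, and no coherent method of combination can remove it. Counting the rejections of similar tests removes it exactly and is minimax rate optimal. For a single mediator per pathway, coherence is free to first order only when there are at most about $J^{1/8}$ active pathways.

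Our results concern whether mediation is present. They do not identify the active pathways, and they presuppose that the coefficients have their intended causal meaning. The optimality statements are for the normal experiment. Theorem 5 assumes independent edge estimates and is sharp over the class of graphs, rather than for each graph. We have not determined the exact minimax constant in the dense case when large inactive coefficients are allowed under the alternative.

---

# Supplemental Materials

## A. Tools

Let $\phi$ be the standard normal density in the relevant dimension. For a prior $\Lambda_i$ on the mean of one pathway, let $f_i=\Lambda_i*\phi$. Write $\chi^2=\int(f_1-f_0)^2/f_0$.

**Two priors.** Suppose that $\Lambda_0^{\otimes J}$ is carried by the null hypothesis and that $\Lambda_1^{\otimes J}(\mathcal A)\ge1-\eta$. Averaging the power function gives
$$\mathrm{Pow}(\mathcal A)\le\alpha+\eta+\mathrm{TV}(f_0^{\otimes J},f_1^{\otimes J})\le\alpha+\eta+(e^{J\chi^2}-1)^{1/2}.\tag{S1}$$
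The constant test shows that $\mathrm{Pow}$ and $\mathrm{Pow}_{\rm coh}$ are always at least $\alpha$.

**Matching moments.** This device goes back at least to Lepski et al. (1999). Let $\Lambda_0$ and $\Lambda_1$ have finite supports and equal moments of degree less than $m$. After both are dilated by $\mu\le1$,
$$\chi^2\le C\mu^{2m},\tag{S2}$$
where $C$ depends on the undilated priors. To see this, let $x_0$ be an atom of $\Lambda_0$ of weight $w$, and put $\sigma=\Lambda_1-\Lambda_0$. Since $f_0\ge w\phi(\cdot-\mu x_0)$,
$$\chi^2\le w^{-1}\iint\exp\{\mu^2(x-x_0)^\top(y-x_0)\}\,d\sigma(x)\,d\sigma(y).$$
The first $m$ terms of the exponential series integrate to zero. A linear change of variables extends (S2) to any positive definite noise covariance.

**Power of a count.** Chebyshev's inequality gives $c_k\le Ju_k+(Ju_k/\alpha_k)^{1/2}$. On $\mathcal A(s,\mu)$, Lemma 1 gives
$$ES_k\ge Ju_k+D,\qquad D=s\{G_\mu(u_k)-u_k\}^\ell.$$
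Also $\mathrm{Var}(S_k)\le ES_k$. Hence, if $D\ge2(Ju_k/\alpha_k)^{1/2}$,
$$\Pr(S_k\le c_k)\le4(Ju_k+D)/D^2.\tag{S3}$$
Here Chebyshev's inequality is applied with the actual excess $ES_k-Ju_k$. We may replace that excess by $D$ because the right side is decreasing in $D$.

**Normal calculations.** The function $\mu\mapsto G_\mu(1/2)$ is even, is strictly increasing in $|\mu|$, and has a positive second derivative at zero. Thus
$$G_\mu(1/2)-1/2\ge c\min(\mu^2,1).\tag{S4}$$
The likelihood ratio of $|Z|$ under mean $\mu$ relative to mean zero is $L(z)=e^{-\mu^2/2}\cosh(\mu z)$. It satisfies
$$L\ge e^{-\mu^2/2},\qquad\mathrm{Var}_0(L)=\cosh(\mu^2)-1.\tag{S5}$$
We also use $t_u^2\le2\log(1/u)$ and $G_\mu(u)\le\exp\{-(t_u-\mu)_+^2/2\}$.

## B. Proofs

### Proof of Lemma 1

The rejection probability of the second test, given the data, can be written as
$$u+(1-u)^{1-\ell}\prod_i\{I(p_i\le u)-u\}.$$
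It equals one when $m=0$, and it lies in $[0,1]$ for every $m$ because $u\le1/2$. Taking expectations gives the stated bound with equality.

For the first test, let $a_k$ and $b_k$ be the probabilities that the two $p$-values lie in the $k$th interval. The rejection probability is $\sum_ka_kb_k$, which equals $u$ if either $p$-value is uniform. Both sequences are nonincreasing, because $L$ increases with $|z|$. Chebyshev's sum inequality, applied to the terms with $k\ge2$, gives
$$\sum_ka_kb_k\ge a_1b_1+\frac{u}{1-u}(1-a_1)(1-b_1)=u+\frac{(a_1-u)(b_1-u)}{1-u}.\qquad\square$$

### Proof of Theorem 1

*Upper bound for $s\ge C_1\sqrt J$.* Take $k=1$ and $\mu^2=(C_1\sqrt J/s)^{1/\ell}\le1$. By (S4), $D\ge cC_1\sqrt J$. For a large enough constant $C_1$, (S3) gives power at least $1-\gamma$. This $\mu^2$ has the claimed order.

*Upper bound for $s<C_1\sqrt J$.* In this range the claimed order is that of $\log(2+J/s^2)$. Let $k\ge2$ be least such that $Ju_k/\alpha_k\le\gamma s^2/64$, and put $u=u_k$. Then $k\le C\log(2+J/s^2)$. Take $\mu=t_u+C$, with $C$ large enough that $G_\mu(u)^\ell\ge1-\gamma/8$. Then $\mu^2\le C\log(2+J/s^2)$.

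Select $s$ pathways whose coefficients all have magnitude at least $\mu$. By Markov's inequality, at least $3s/4$ of them have $M_j\le u$, with probability at least $1-\gamma/2$. If $k>K$, this already gives $S_K\ge1>0=c_K$.

Suppose $k\le K$. By Lemma 1, the count from the other pathways is stochastically at least $\mathrm{Bin}(J-s,u)$. It is therefore at least $(J-s)u-(2Ju/\gamma)^{1/2}$, with probability at least $1-\gamma/2$. On both events,
$$S_k\ge Ju+\frac{3s}4-\frac s4-\frac s4>Ju+\frac s8\ge c_k.$$

*Lower bound when $s/J$ is small.* Let $\nu$ be uniform on $\{-\mu,\mu\}$, let $\nu_0$ be the point mass at zero, and put $\sigma=(\nu-\nu_0)^{\otimes\ell}$. Its expansion has $2^{\ell-1}$ negative terms, each with at least one factor $\nu_0$. Let $\Lambda_0$ be the average of the corresponding probability measures, and set
$$\Lambda_1=\Lambda_0+\varepsilon\sigma,\qquad0<\varepsilon\le2^{1-\ell}.\tag{S6}$$
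Both are probability measures. Under $\Lambda_0$ the pathway is inactive. Under $\Lambda_1$ all its coefficients have magnitude $\mu$ with probability $\varepsilon$. We have
$$f_1-f_0=\varepsilon\phi\prod_i\{L(z_i)-1\},\qquad f_0\ge e^{-\ell\mu^2/2}\phi.$$
By (S5),
$$\chi^2\le\varepsilon^2\big[e^{\mu^2/2}\{\cosh(\mu^2)-1\}\big]^\ell\le\varepsilon^2(e^{\mu^2}-1)^{2\ell}.$$

Put $\eta=(1-\alpha-\gamma)/3$, and choose $B>1$ with $B/(B-1)^2\le\eta$. Suppose that $\varepsilon=Bs/J\le2^{1-\ell}$. Chebyshev's inequality gives $\Pr\{\mathrm{Bin}(J,\varepsilon)<s\}\le\eta$. Take
$$\mu^2=\log\{1+c(J/s^2)^{1/(2\ell)}\}.$$
Then $J\chi^2\le B^2c^{2\ell}$. For small $c$, (S1) gives $\mathrm{Pow}\le\alpha+2\eta<1-\gamma$. Since $\log(1+cx)\ge c\log(1+x)$ for $c\le1$, this proves the bound.

*Lower bound when $s>2^{1-\ell}J/B$.* It suffices to show that $\mu_*(J,J)\ge cJ^{-1/(4\ell)}$. Let
$$\mathcal Y=\Big\{y\in\{0,1,\dots\}^\ell:\ \sum_iy_i\le\ell-1\Big\}.$$
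Every point of $\mathcal Y$ has a zero coordinate. This set is the standard interpolation lattice for polynomials of degree at most $\ell-1$: arbitrary values on it determine exactly one such polynomial. The same holds for its translate $\mathcal Y+\tau(1,\dots,1)$.

There are therefore unique weights on the translate that reproduce all moments of degree at most $\ell-1$ of the uniform law on $\mathcal Y$. They sum to one, depend continuously on $\tau$, and are positive at $\tau=0$. Fix $\tau>0$ for which they are positive.

Map both laws by $\delta_i=\pm(y_i/\tau)^{1/2}$, with independent fair signs. This gives finitely supported priors $\Lambda_0$ and $\Lambda_1$ with equal moments of degree less than $2\ell$. The first is carried by inactive means, and the second by $\{\min_i|\delta_i|\ge1\}$. Dilate them by $\mu=cJ^{-1/(4\ell)}$ and apply (S1) and (S2). $\square$

### Proof of Theorem 2

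*Upper bound on power.* Fix $b'>b$. Use (S6) with $\mu=\kappa_J$ and $\varepsilon=b'/(\kappa_J^{2\ell}\sqrt J)$. Then $\varepsilon\to0$ and $J\varepsilon\to\infty$, so $\Lambda_1^{\otimes J}(\mathcal B_J)\to1$.

Write $f_1/f_0=1+b'J^{-1/2}\xi_J$. Then
$$\xi_J(z)\to2^{-\ell}\prod_i(z_i^2-1)$$
pointwise. Both $|\xi_J|$ and $f_0/\phi$ are bounded by $Ce^{C|z|}$, and $f_0/\phi\to1$. Under $f_0$, therefore, $\xi_J$ has mean zero, variance tending to $2^{-\ell}$, and bounded moments of every order.

A Taylor expansion and Lyapunov's theorem show that the log likelihood ratio of the product mixtures converges under the null mixture to $\mathcal N(-v/2,v)$, where $v=b'^22^{-\ell}$. The Neyman–Pearson lemma gives
$$\limsup\mathrm{Pow}(\mathcal B_J)\le\Phi(2^{-\ell/2}b'-z_\alpha).$$
Now let $b'\downarrow b$.

*Attainment.* For $\tau>0$, let $q(z)=\min(z^2,\tau)-E_0\min(Z^2,\tau)$. Define
$$h_j=\prod_iq(Z_{ji}),\qquad R=\sum_jh_j\Big/\Big(\sum_jh_j^2\Big)^{1/2}.$$
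The function $\delta\mapsto E_\delta q^2(Z)$ is continuous and positive, with a positive limit at infinity. Under $H_0$, the $h_j$ are thus independent, centered, and bounded, with variances bounded away from zero. By the Berry–Esseen and Chebyshev inequalities, $R$ converges to $\mathcal N(0,1)$ uniformly over $H_0$. For any $\eta>0$, rejecting when $R>z_\alpha+\eta$ has level $\alpha$ for all large $J$.

Put $\omega=E_0\{q(Z)(Z^2-1)\}/2>0$ and $v=E_0q^2(Z)$. We have $E_\delta q(Z)=\omega\delta^2+O(\delta^4)$. Uniformly over $\mathcal B_J$,
$$\sum_jEh_j\ge\{1-o(1)\}\omega^\ell b\sqrt J,$$
while $Eh_j^2$ and $\mathrm{Var}(h_j)$ both tend to $v^\ell$. The limiting worst-case power is therefore at least $\Phi\{b(\omega/\sqrt v)^\ell-z_\alpha-\eta\}$. As $\tau\to\infty$, we have $\omega\to1$ and $v\to2$. Letting $\eta\downarrow0$ completes the proof. $\square$

### Proof of Theorem 3

Put $a=\sqrt r$. By monotonicity we may assume $a<1$. Define
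$$\Psi(a)=\max_{0\le x\le1}\Big\{\frac{1+x^2}2-\ell(x-a)_+^2\Big\}.$$
The maximizer is $x=\min\{1,2\ell a/(2\ell-1)\}$. Hence $\Psi(a)=1/2+\ell a^2/(2\ell-1)$ for $a\le1-1/(2\ell)$, and $\Psi(a)=1-\ell(1-a)^2$ otherwise. It follows that $\Psi(a)-\beta$ has the sign of $r-\rho(\beta)$.

*Case $\Psi(a)>\beta$.* Choose $x\in(0,1)$ such that
$$1-\beta-\ell(x-a)_+^2>(1-x^2)/2.$$
Choose $k\le K$ with $u_k$ within a factor of two of $J^{-x^2}$. Normal tail bounds give $G_\mu(u_k)-u_k=J^{-(x-a)_+^2+o(1)}$. Thus $D/(Ju_k)^{1/2}$ grows as a positive power of $J$. Since $Ju_k\to\infty$ and $1/\alpha_k=O(\log^2J)$, the bound (S3) applies and tends to zero.

*Case $\Psi(a)<\beta$.* Under $\Lambda_0$, set one uniformly chosen coefficient to zero, and draw the others independently from $\mathcal N(0,\log^2J)$. Let $\Lambda_1$ draw from $\Lambda_0$ with probability $1-\varepsilon$ and equal $(\mu,\dots,\mu)$ otherwise, where $\varepsilon=2s/J$. Then $\Lambda_1^{\otimes J}\{\mathcal A(s,\mu)\}\to1$.

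Let $g$ be the normal density centered at $(\mu,\dots,\mu)$. Put $m(z)=\min_i|z_i|$ and
$$E=\Big\{z:\ m(z)\le\sqrt{2\log J},\ \max_i|z_i|\le\log J\Big\}.$$
We have $g(E^c)\le J^{-\ell(1-a)^2}+o(J^{-1})$. Since $\beta>\Psi(a)\ge1-\ell(1-a)^2$, this gives $J\varepsilon g(E^c)\to0$. Replacing $g$ by its conditional density on $E$ therefore changes $f_1^{\otimes J}$ by $o(1)$ in total variation.

On $E$,
$$f_0(z)\ge c(\log J)^{1-\ell}e^{-m(z)^2/2},\qquad g(z)^2\le e^{-\ell\{m(z)-\mu\}_+^2}.$$
The volume of $E$ is $J^{o(1)}$, and $g(E)\to1$. After the replacement, writing $m(z)=x\sqrt{2\log J}$, we obtain
$$J\chi^2\le\frac{J\varepsilon^2}{g(E)^2}\int_E\frac{g^2}{f_0}\le J^{1-2\beta+o(1)}\max_{0\le x\le1}J^{x^2-2\ell(x-a)_+^2}=J^{2\{\Psi(a)-\beta\}+o(1)}.$$
This tends to zero, and (S1) completes the proof. $\square$

### Proof of Theorem 4

We first reduce every coherent test to a test based on the $M_j$. For a single pathway, sending a mean to infinity is the classical argument of Lehmann (1952).

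**Lemma S1.** *Under the prior of part (a), let*
$$F(u)=(1-\varepsilon)u^\ell+\varepsilon G_\mu(u)^\ell,\qquad\zeta=\sup_{0\le u\le1}\{F(u)-u\}.$$
*Every coherent level $\alpha$ test rejects with probability at most $\alpha+J\zeta$.*

*Proof.* A coherent test $\psi$ is a nonincreasing function of the $p$-values. For $\iota\in\{1,\dots,\ell\}^J$, let $\psi_\iota(v_1,\dots,v_J)$ be its limit when $p_{j\iota_j}=v_j$ for all $j$ and every other $p$-value decreases to zero.

Set $\delta_{j\iota_j}=0$, and send all other means to infinity. These configurations belong to $H_0$. Bounded convergence gives $E\psi_\iota(U)\le\alpha$, where $U$ has independent uniform coordinates. The average $\bar\psi=\ell^{-J}\sum_\iota\psi_\iota$ is therefore nonincreasing, and $E\bar\psi(U)\le\alpha$.

Let $I_j$ be the index of the largest $p$-value in pathway $j$. Coherence gives $\psi\le\psi_I(M)$. Under the prior, the pathways are independent, and the $p$-values within each are exchangeable and almost surely distinct. Thus $I$ is uniform and independent of $M$, and $E\psi\le E\bar\psi(M)$.

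The $M_j$ are independent with distribution function $F$. Represent them as $F^{-1}(V_j)$, with $V_j$ uniform, and put $U_j=V_j-\zeta\pmod1$. Then $M_j\ge U_j$ whenever $V_j>\zeta$. Hence $E\bar\psi(M)\le E\bar\psi(U)+J\zeta$. $\square$

*Part (a).* Write $G=G_\mu(u)$. The first relation in (S5) gives
$$G-u\le(1-u)(1-e^{-\mu^2/2}).$$
The second, together with the Cauchy–Schwarz inequality, gives
$$(G-u)^2\le u(1-u)\{\cosh(\mu^2)-1\}.$$
Also $2(1-e^{-\mu^2/2})\le\mu^2\le\sinh(\mu^2)$. Since $\ell\ge2$,
$$F(u)\le u^2+\varepsilon\{2u(G-u)+(G-u)^2\}\le u^2+u(1-u)\,\varepsilon(e^{\mu^2}-1)\le u.$$
Thus $\zeta=0$.

*Part (b).* Take $B$ and $\eta$ from the proof of Theorem 1. Apply part (a) with $\varepsilon=\min(1,Bs/J)$ and $\mu^2=\log(1+1/\varepsilon)$. This gives $\mathrm{Pow}_{\rm coh}\le\alpha+\eta<1-\gamma$, so $\mu_{\rm coh}^2\ge B^{-1}\log(1+J/s)$.

For the upper bound, let $N_u=\#\{j:M_j\le u\}$. Simes's test rejects if $N_u\ge Ju/\alpha$ for some $u>0$. It is coherent. It has level $\alpha$ because, under $H_0$, the $M_j$ are independent and stochastically at least uniform. Take $u=\alpha s/(2J)$ and $\mu=t_u+C$, with $G_\mu(u)^\ell\ge1-\gamma/2$. By Markov's inequality, $N_u\ge s/2=Ju/\alpha$ with probability at least $1-\gamma$. Finally, $\mu^2\le C\log(1+J/s)$.

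*Part (c).* Again assume $a=\sqrt r<1$, and define
$$\Psi_{\rm coh}(a)=\max_{0\le x\le1}\{x^2-\ell(x-a)_+^2\}.$$
This equals $\ell a^2/(\ell-1)$ for $a\le1-1/\ell$, and $1-\ell(1-a)^2$ otherwise. Thus $\Psi_{\rm coh}(a)-\beta$ has the sign of $r-\rho_{\rm coh}(\beta)$.

If $\Psi_{\rm coh}(a)>\beta$, choose $x\in(0,1)$ with $\beta+\ell(x-a)_+^2<x^2$, and put $u=J^{-x^2}$. Then $N_u$ is stochastically at least a binomial variable with mean $J^{1-\beta-\ell(x-a)_+^2+o(1)}$. This mean is of larger order than $Ju$, which diverges. Simes's test therefore has power tending to one.

If $\Psi_{\rm coh}(a)<\beta$, take $\varepsilon=2s/J$, so that the prior probability of $\mathcal A(s,\mu)$ tends to one. For $u\ge1/2$ and large $J$,
$$F(u)\le u^2+2\varepsilon(1-u)\le u.$$
For $u<1/2$, write $t_u=x\sqrt{2\log J}$. Then
$$F(u)-u\le\varepsilon J^{-\ell(x-a)_+^2}-u/2.$$
Uniformly over $x\le1$, we have $u=J^{-x^2+o(1)}$, so the right side is eventually negative. For $x>1$, it is at most $\varepsilon J^{-\ell(1-a)^2}=o(1/J)$. Hence $J\zeta\to0$, and Lemma S1 applies. $\square$

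### Proof of Theorem 5

Each edge has at most one predecessor under the matchings, so the retained routes are edge-disjoint. Let $S$ be the number rejected by $T_{1/2}$. Under the null hypothesis every route is inactive, and $S\sim\mathrm{Bin}(n,1/2)$ given the matchings. This proves the level. The critical value is at most $n/2+\{N/(4\alpha)\}^{1/2}$.

In general, the conditional mean of $S-n/2$ given the matchings is
$$X=\frac12\sum_{\text{retained }\mathcal P}\ \prod_{e\in\mathcal P}\{2G_{\delta_e}(1/2)-1\}.$$

*Mean.* Put $g_e=\min(\delta_e^2,1)$ and $W=W(\delta)\le N$. A given path $\mathcal P$ is retained with probability $\prod_{v\in\mathcal P}D_v^{-1}$. Here and below, products over $v$ run over internal vertices. By (S4),
$$EX\ge c\sum_{\mathcal P}\frac{\prod_{e\in\mathcal P}g_e}{\prod_{v\in\mathcal P}D_v}.$$

By the max-flow min-cut theorem, there is a flow $0\le w_e\le g_e$ from $A$ to $Y$ of value $W$. Let $w_v$ be the flow through $v$. Start a walk at $A$, and choose each outgoing edge with probability proportional to its flow. The walk reaches $Y$, and follows $\mathcal P$ with probability
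$$\pi(\mathcal P)=\frac1W\,\frac{\prod_{e\in\mathcal P}w_e}{\prod_{v\in\mathcal P}w_v}.$$
It visits $v$ with probability $w_v/W$.

Call $v$ *light* if $w_v/D_v<W/(4N)$. Since $\sum_vD_v\le2N$, the walk visits a light vertex with probability at most $1/2$. It has at most $\ell-1$ internal vertices. Therefore
$$EX\ge cW\,E_\pi\prod_{v\in\mathcal P}\frac{w_v}{D_v}\ge\frac{cW}2\Big(\frac W{4N}\Big)^{\ell-1}.$$

*Variance.* Exchanging two partners in one matching affects at most two routes, and so changes $X$ by at most one. Reveal the matched pairs one at a time. The completions corresponding to two choices of the next partner are in bijection through such an exchange. The Doob martingale of $X$ thus has at most $2N$ increments, each bounded by one. It follows that $\mathrm{Var}(X)\le2N$ and $\mathrm{Var}(S-n/2)\le9N/4$.

If $W\ge CN^{1-1/(2\ell)}$ with $C$ large, then $EX$ is a large multiple of $\sqrt N$. Chebyshev's inequality gives power at least $1-\gamma$.

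For $J=N/\ell$ disjoint paths, every point of $\mathcal A(J,\mu)$ with $\mu\le1$ has $W\ge J\mu^2$. The last two assertions follow from Theorem 1 with $s=J$ and from Theorem 4(a) with $\varepsilon=1$. $\square$

### Proof of Theorem 6

*Upper bounds.* Let $P$ be a nonzero polynomial with zero set $\Theta_0$. Following Hörmander (1983), put $\widetilde P^2=\sum_\nu|\partial^\nu P|^2$, summing over all multi-indices including zero. This is everywhere positive, and Taylor's formula gives
$$\widetilde P(x+y)\le C(1+|y|)^{\deg P}\widetilde P(x)\quad\text{for all }x,y.\tag{S7}$$

From $Z\sim\mathcal N(\delta,\Sigma)$, form $Z^{(i)}=Z+\xi_i-\bar\xi$ for $i=1,2,3$. Here the $\xi_i$ are independent $\mathcal N(0,3\Sigma)$ variables with average $\bar\xi$. The $Z^{(i)}$ are independent $\mathcal N(\delta,3\Sigma)$ variables.

The polynomial $\widehat P(x)=EP(x+\sqrt{-1}\,\xi_1)$ is a real linear combination of derivatives of $P$, and $E\widehat P(Z^{(1)})=P(\delta)$. Define
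$$h=\frac{\widehat P(Z^{(1)})\,\widehat P(Z^{(2)})}{\widetilde P(Z^{(3)})^2}.$$
By independence and (S7), applied in both directions, $Eh=0$ on $\Theta_0$, and for every $\delta$,
$$Eh\ge c\,P(\delta)^2/\widetilde P(\delta)^2,\qquad Eh^2\le C.$$

Suppose that, for some $q\ge1$ and all permitted means,
$$P(\delta)^2/\widetilde P(\delta)^2\ge c\min\{\mathrm{dist}^2(\delta,\Theta_0),1\}^q.\tag{S8}$$
Compute $h_j$ from each $Z_j$, and reject when $\sum_jh_j>C\sqrt J$. Jensen's inequality gives $\sum_jEh_j\ge cJ(W/J)^q$. Chebyshev's inequality under both hypotheses then gives $W_*(J)\le CJ^{1-1/(2q)}$.

In case (a), take $\delta\notin\Theta_0$ and put $r=\mathrm{dist}(\delta,\Theta_0)/\sqrt d$. The polynomial $P$ does not change sign on $\delta+[-r,r]^d$. Let $\epsilon$ be a vector of independent fair signs. Since $P$ is affine in each coordinate, every set $I$ of coordinates satisfies
$$r^{|I|}|\partial_IP(\delta)|=\Big|E\Big\{P(\delta+r\epsilon)\prod_{i\in I}\epsilon_i\Big\}\Big|\le E|P(\delta+r\epsilon)|=|P(\delta)|.$$
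The only nonzero derivatives of $P$ are of this form, with $|I|\le\ell$. Hence (S8) holds with $q=\ell$.

In case (b), Łojasiewicz's inequality states that on a compact set, $|P|$ is bounded below by a constant times a power of the distance to its real zero set. As $\widetilde P$ is bounded on the unit ball, (S8) holds for some $q$.

*Lower bound in (a).* Select one monomial of $P$, and set all other coordinates to zero. Every other monomial then vanishes. On the selected coordinates, use the finitely supported priors from the last step of the proof of Theorem 1, dilated by $\mu=cJ^{-1/(4\ell)}$. Since $\Theta_0$ is a closed cone, every mean in the support of the alternative prior is at distance at least a constant times $\mu$ from it. Thus $W\ge cJ^{1-1/(2\ell)}$, and (S1) and (S2) give the result.

*Lower bound in (b).* The common real zeros of any family of polynomials are the zeros of a single polynomial, by Hilbert's basis theorem and a sum of squares. If $\Theta_0$ is not the zero set of a polynomial, there is therefore a point $x\notin\Theta_0$ at which every polynomial vanishing on $\Theta_0$ also vanishes.

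Fix $m\ge2$. By linear algebra, there are finitely many points $x_i\in\Theta_0$ and real numbers $w_i$ such that $p(x)=\sum_iw_ip(x_i)$ for all polynomials $p$ of degree less than $m$. Move the negative terms to the left and normalize. This gives finitely supported priors with equal moments of degree less than $m$, with $\Lambda_0$ carried by $\Theta_0$ and $\Lambda_1(\{x\})>0$.

Dilate both priors by $\mu=c_mJ^{-1/(2m)}$. For large $J$, their supports lie in the unit ball. Under the alternative prior, $W\ge c'_mJ^{1-1/m}$ with probability tending to one. By (S1) and (S2), if $c_m$ is small then $W_*(J)\ge c'_mJ^{1-1/m}$ for all large $J$. Since $m$ is arbitrary, no bound of order $J^{1-\kappa}$ with $\kappa>0$ can hold. $\square$
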